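\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\g}[1]{\ensuremath{\mathfrak{#1}}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Cohomogeneity one actions in rank two: a short proof]{A short proof of the classification of cohomogeneity one actions on some symmetric spaces of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C35; Secondary 57S20}

\begin{abstract}
We give a short proof of Berndt and Dom\'inguez-V\'azquez's classification of the cohomogeneity one actions on $G_2^\C/G_2$, $SL_3(\C)/SU_3$ and $SO^0_{2,n+2}/SO_2SO_{n+2}$, $n\geq 1$. A compactness argument reduces the nilpotent construction to elementary linear algebra.
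\end{abstract}

\keywords{Cohomogeneity one actions, symmetric spaces, parabolic subgroups, nilpotent construction, lowest weight vectors}

\maketitle

\section{Introduction}

A cohomogeneity one action on a Riemannian manifold is a proper isometric action of a connected Lie group whose principal orbits are hypersurfaces. Two actions are orbit equivalent if an isometry carries the orbits of one to the orbits of the other. To classify cohomogeneity one actions up to this equivalence is to classify homogeneous hypersurfaces up to congruence.

For irreducible symmetric spaces of compact type this was done by Kollross~\cite{Kollross}. For those of noncompact type, Berndt and Tamaru determined the actions without singular orbits~\cite{BT:jdg} and those with a totally geodesic singular orbit~\cite{BT:tohoku}. They then proved in~\cite{BT:crelle} that any other action is a canonical extension from a space of lower rank or comes from the nilpotent construction. The latter asks for the subspaces $\g{v}$ of a certain representation of a Levi subgroup whose normalizers satisfy two transitivity conditions. Finding these subspaces is the hard step in any explicit classification.

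Berndt and Dom\'inguez-V\'azquez~\cite{BD} carried out this step for $G_2^\C/G_2$, $SL_3(\C)/SU_3$ and $SO^0_{2,n+2}/SO_2SO_{n+2}$. They used maximal subalgebras of the Levi factor, K\"ahler angles, and computations of normalizers in coordinates. Further spaces were treated by Solonenko~\cite{Solonenko} and by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero~\cite{DDO}. Finally, Sanmart\'in-L\'opez and Solonenko~\cite{SS} settled all symmetric spaces of noncompact type. They prove a structure theorem for transitive groups of isometries, use it to make $\g{v}$ compatible with the root space decomposition, and then analyse root systems and, for types $(B_r)$ and $(BC_r)$, shape operators.

Our aim is to prove the three classification theorems of~\cite{BD} (Theorems~\ref{th:G2}, \ref{th:SL3} and~\ref{th:Gr} below) without any of these tools. We do not try to determine the normalizer of $\g{v}$, and look at the orbit of $\g{v}$ instead. The first transitivity condition makes this orbit compact. Hence the translates of $\g{v}$ sweep out a closed invariant cone, and such a cone contains a lowest weight vector. By the second condition, \emph{every} vector of $\g{v}$ is then conjugate to a lowest weight vector (Lemma~\ref{lemma:cone}). Three of the four representations that occur are thereby reduced to finding the linear spaces of perfect cubes, of Lorentzian null vectors, and of decomposable tensors. The fourth is $\C^2$, where compactness forces $\g{v}$ to be complex.

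The proofs in~\cite{BD} and~\cite{SS} also depend on the reduction to the nilpotent construction obtained in~\cite[\S5]{BT:crelle}. We include a short proof of this reduction (Proposition~\ref{prop:reduction}). What we quote is collected in Theorem~\ref{th:known}, and all of it is used in~\cite{BD} as well.

The statement of Proposition~\ref{prop:reduction}, and the idea of first projecting to a boundary component, are due to Berndt and Tamaru. The conjugation in its proof is the usual elimination of nonresonant terms. The closest precedent for Lemma~\ref{lemma:cone} is the positioning of $\g{v}$ relative to the root spaces in~\cite{SS}. The limit that we use in its place is the classical device for finding an extremal weight vector in an orbit closure.

Section~\ref{sec:prelim} fixes the notation and states the quoted results. Section~\ref{sec:nilpotent} contains the general arguments. They are applied to $G_2^\C/G_2$ and $SL_3(\C)/SU_3$ in Section~\ref{sec:complex}, and to the Grassmannians in Section~\ref{sec:Gr}.

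\section{The framework of Berndt and Tamaru}\label{sec:prelim}

Throughout, $M=G/K$ is one of the three spaces above, and $K$ is the stabilizer of $o\in M$. Our notation is close to that of~\cite{BD}. For the standard facts in \S\ref{subsec:parabolic}, see \cite[\S2]{BT:crelle} and~\cite{Knapp}.

\subsection{Parabolic subgroups}\label{subsec:parabolic}
Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, and let $\theta$ and $\Theta$ be the Cartan involutions of $\g{g}$ and $G$. We use the inner product $\langle X,Y\rangle=-B(X,\theta Y)$, where $B$ is the Killing form, and write $\ominus$ for orthogonal complements. The adjoint operator of $\Ad(g)$ is $\Ad(g^*)$, where $g^*=\Theta(g)^{-1}$. Fix an Iwasawa decomposition $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$, with root spaces $\g{g}_\alpha$ and simple roots $\Lambda=\{\alpha_1,\alpha_2\}$. Let $H_\alpha\in\g{a}$ be metrically dual to $\alpha$, and let $H^1,H^2$ be the basis of $\g{a}$ dual to $\Lambda$. The index $j\in\{1,2\}$ is read modulo~$2$.

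For $\nu\geq0$ let $\g{n}_j^\nu$ be the $\nu$-eigenspace of $\ad(H^j)$, and put
\[
\g{a}_j=\R H^j,\qquad \g{l}_j=\g{n}_j^0,\qquad \g{n}_j=\bigoplus_{\nu\geq1}\g{n}_j^\nu,\qquad \g{q}_j=\g{l}_j\oplus\g{n}_j,\qquad \g{k}_j=\g{l}_j\cap\g{k}.
\]
We write $A_j$, $L_j$, $N_j$, $Q_j$, $K_j$ for the corresponding \emph{connected} subgroups of $G$. Then $Q_j=L_j\ltimes N_j$ is the identity component of a maximal parabolic subgroup, $K_j$ is compact, and $M=Q_j/K_j$. The group $L_j$ is $\Theta$-invariant and preserves each $\g{n}_j^\nu$. We have
\[
\g{l}_j=\g{g}_{-\alpha_{j+1}}\oplus\g{g}_0\oplus\g{g}_{\alpha_{j+1}},\qquad \g{n}_j^1=\bigoplus_{s\geq0}\g{g}_{\alpha_j+s\alpha_{j+1}}.
\]
Since the simple root spaces generate $\g{n}$, the $L_j$-module $\g{n}_j^1$ is generated by $\g{g}_{\alpha_j}$, and the Lie algebra $\g{n}_j$ is generated by $\g{n}_j^1$.

The spaces $\g{g}_{\pm\alpha_{j+1}}$ generate a subalgebra $\g{s}_j\cong\g{so}_{1,m_j}$ of $\g{l}_j$, where $m_j=1+\dim\g{g}_{\alpha_{j+1}}$. The orbit of the corresponding group $S_j$ through $o$ is the boundary component $B_j$, a totally geodesic $\R H^{m_j}$. The subgroup $A_jN_j$ is normal in $Q_j$, and each of its orbits meets $B_j$ exactly once, orthogonally. This defines a $Q_j$-equivariant fibration $\pi_j\colon M\to B_j$, where $Q_j$ acts on the base by isometries.

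\subsection{Classes of cohomogeneity one actions}\label{subsec:classes}
As actions are proper, we may assume that the acting group $H$ is a closed connected subgroup of $G$. An orbit is singular if its codimension is at least two. If $H$ has such an orbit, then the cohomogeneity is one exactly when the slice representation there is transitive on the unit sphere. In that case the singular orbit is minimal and all other orbits are the tubes around it (see~\cite{BB}). In particular, it determines the orbit equivalence class.

\begin{lemma}\label{lemma:same}
Let $H$ act with cohomogeneity one, and let $H'\supset H$ be a connected Lie subgroup of $G$. Then $H'$ is transitive on $M$ or has the same orbits as $H$.
\end{lemma}
\begin{proof}
An open $H'$-orbit is complete, so it is all of $M$. If there is none, each $H$-orbit of codimension one is open and closed in the $H'$-orbit containing it, and so equals it. The singular orbit of $H$, if any, is the complement of these orbits, so $H'$ preserves it too.
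\end{proof}

Three families of connected subgroups will appear.

\emph{Foliations.} For lines $\ell\subset\g{a}$ and $\ell_j\subset\g{g}_{\alpha_j}$, let $H_\ell$ and $H_j$ have Lie algebras $(\g{a}\ominus\ell)\oplus\g{n}$ and $\g{a}\oplus(\g{n}\ominus\ell_j)$, respectively.

\emph{Canonical extensions.} For $0\leq k\leq m_j-2$, let $\g{so}_{1,k}\oplus\g{so}_{m_j-k}\subset\g{s}_j$ be the stabilizer of a totally geodesic $\R H^k\subset B_j$ through $o$, and let $H^\Lambda_{j,k}$ have Lie algebra
\[
\g{h}^\Lambda_{j,k}=\g{so}_{1,k}\oplus\g{so}_{m_j-k}\oplus\g{a}_j\oplus\g{n}_j.
\]
Its orbits are the preimages under $\pi_j$ of $\R H^k$ and of the tubes around it. So it acts with cohomogeneity one and has a minimal singular orbit of codimension $m_j-k$. All totally geodesic $\R H^k\subset B_j$ are congruent under $S_j$, so the choice of $\R H^k$ does not matter.

\emph{Nilpotent construction.} For a subspace $\g{v}\subset\g{n}_j^1$, let $H_{j,\g{v}}$ be the closed subgroup of $Q_j$ with Lie algebra
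\[
\g{h}_{j,\g{v}}=N_{\g{l}_j}(\g{n}_j\ominus\g{v})\oplus(\g{n}_j\ominus\g{v}),
\]
where $N_{\g{l}_j}$ denotes the normalizer. Conjugating $\g{v}$ by $K_j$ conjugates $H_{j,\g{v}}$.

\begin{theorem}\label{th:known}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item {\rm\cite{BT:jdg}} Up to orbit equivalence, the cohomogeneity one actions on $M$ without singular orbit are those of $H_\ell$, $H_1$ and $H_2$. Their orbits form Riemannian foliations. The orbits of $H_\ell$ are mutually congruent. The group $H_j$ has exactly one minimal orbit, and its equivalence class does not depend on $\ell_j$.
\item {\rm\cite[Theorems~3.3 and~4.2]{BT:tohoku}} Up to orbit equivalence, the cohomogeneity one actions on $M$ with a totally geodesic singular orbit are those listed in Theorem~{\rm\ref{th:G2}(3)}, Theorem~{\rm\ref{th:SL3}(3)--(4)} and Theorem~{\rm\ref{th:Gr}(3)--(5)}.
\item {\rm\cite{Mostow}, \cite[Theorem~3.2]{BT:crelle}} If $H$ acts on $M$ with cohomogeneity one, then it has a totally geodesic singular orbit or is conjugate to a subgroup of $Q_1$ or $Q_2$.
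\item {\rm\cite{Cartan}} A singular orbit of a cohomogeneity one action on $\R H^m$ is a totally geodesic $\R H^k$ with $0\leq k\leq m-2$.
\end{enumerate}
\end{theorem}

\section{The nilpotent construction via compactness}\label{sec:nilpotent}

By Theorem~\ref{th:known}, we only have to consider subgroups of $Q_j$ with a singular orbit.

\begin{proposition}\label{prop:reduction}
Let $H\subset Q_j$ act on $M$ with cohomogeneity one and a singular orbit. Then the action is orbit equivalent to that of some $H^\Lambda_{j,k}$, or to that of $H_{j,\g{v}}$ for a subspace $\g{v}\subset\g{n}_j^1$ with $\dim\g{v}\geq2$ such that
\begin{enumerate}[{\rm (i)}]
\item in the Grassmannian of $\g{n}_j^1$, the $L_j$-orbit of $\g{v}$ equals its $K_j$-orbit, and so is compact;
\item $N_{K_j}(\g{v})$ is transitive on the unit sphere of $\g{v}$.
\end{enumerate}
In the second case $H_{j,\g{v}}\cdot o$ is the singular orbit, and its codimension is $\dim\g{v}$.
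\end{proposition}

\begin{proof}
Suppose that $HA_jN_j$ is not transitive on $M$. By Lemma~\ref{lemma:same}, the $H$-orbits in $M$ are the preimages under $\pi_j$ of the $H$-orbits in $B_j$. The latter are therefore closed, and they are the orbits of a cohomogeneity one action with a singular orbit. Theorem~\ref{th:known}(d) now gives the first alternative.

Suppose that $HA_jN_j$ is transitive. Its subgroup $HN_j$ has codimension at most one, so it has no singular orbit. By Lemma~\ref{lemma:same}, $HN_j$ is transitive as well, and hence $\g{h}+\g{n}_j+\g{k}_j=\g{q}_j$. Thus $\g{h}$ contains an element $Z+Y$ with $Y\in\g{n}_j$ and $Z\in H^j+\g{k}_j$.

On $\g{n}_j^\nu$, the operator $\ad(Z)$ is $\nu$ times the identity plus a skew-symmetric operator, so all its eigenvalues have real part $\nu$. If $Y_\nu\in\g{n}_j^\nu$ is the nonzero component of $Y$ of lowest degree, we can therefore solve $[Z,U]=Y_\nu$ with $U\in\g{n}_j^\nu$. Then $\Ad(\exp U)(Z+Y)$ equals $Z$ plus terms of degree greater than $\nu$. After finitely many such conjugations, which do not change $HN_j$, we have $Z\in\g{h}$. So $\g{h}$ is invariant under $\ad(Z)$. The spectra of $\ad(Z)$ on the different $\g{n}_j^\nu$ are disjoint, and we conclude that
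\[
\g{h}=\bigoplus_{\nu\geq0}(\g{h}\cap\g{n}_j^\nu),\qquad (\g{h}\cap\g{l}_j)+\g{k}_j=\g{l}_j.
\]

Put $\g{v}=\g{n}_j^1\ominus(\g{h}\cap\g{n}_j^1)$. If $\g{v}$ were zero, $\g{h}$ would contain $\g{n}_j$, and $H=HN_j$ would be transitive. So $\g{v}\neq0$. The displayed equations give $\g{h}\subset\g{h}_{j,\g{v}}$ and $\g{h}_{j,\g{v}}+\g{k}_j=\g{q}_j\ominus\g{v}$. Thus the normal space of $H_{j,\g{v}}\cdot o$ at $o$ is isomorphic to $\g{v}$ as a module for the isotropy group, which lies in $N_{K_j}(\g{v})$. In particular $H_{j,\g{v}}$ is not transitive, so it has the same orbits as $H$. It has codimension $\dim\g{v}$ in the transitive group $H_{j,\g{v}}N_j$, so none of its orbits has codimension greater than $\dim\g{v}$. Hence $\dim\g{v}\geq2$, the orbit through $o$ is singular, and the slice representation yields~(ii).

Finally, let $D=H_{j,\g{v}}\cap L_j$. Since $DN_j$ is transitive on $Q_j/K_j$, we have $L_j=DK_j$. Taking adjoints gives $L_j=K_jD^*$. As $D$ preserves $\g{n}_j^1\ominus\g{v}$, the group $D^*$ preserves $\g{v}$. This proves~(i).
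\end{proof}

The next lemma is the key to the classification.

\begin{lemma}\label{lemma:cone}
If $0\neq\g{v}\subset\g{n}_j^1$ satisfies {\rm (i)} and {\rm (ii)}, then every vector of $\g{v}$ is $K_j$-conjugate to a vector of $\g{g}_{\alpha_j}$.
\end{lemma}

\begin{proof}
The cone $C=\{\Ad(g)v:g\in K_j,\ v\in\g{v}\}$ is closed because $K_j$ is compact. It is $L_j$-invariant by~(i), and $K_j$ is transitive on its unit vectors by~(ii). So it suffices to find one nonzero vector in $C\cap\g{g}_{\alpha_j}$.

The orthogonal complement of $C$ in $\g{n}_j^1$ is a proper $L_j$-submodule, so it does not contain $\g{g}_{\alpha_j}$. Hence there is $v=\sum_{s\geq0}v_s\in C$ with $v_s\in\g{g}_{\alpha_j+s\alpha_{j+1}}$ and $v_0\neq0$. Then
\[
v_0=\lim_{t\to\infty}\sum_{s\geq0}e^{-st}v_s=\lim_{t\to\infty}\Ad\bigl(\exp(-tH^{j+1})\bigr)v\in C.\qedhere
\]
\end{proof}

Subspaces of $\g{g}_{\alpha_j}$ itself give nothing new, as is well known (cf.~\cite{BT:crelle}).

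\begin{lemma}\label{lemma:simple}
If the subspace $\g{v}$ in Proposition~{\rm\ref{prop:reduction}} lies in $\g{g}_{\alpha_j}$, then the action of $H_{j,\g{v}}$ is orbit equivalent to that of $H^\Lambda_{j+1,k}$, where $k=m_{j+1}-\dim\g{v}$.
\end{lemma}

\begin{proof}
In this case $\g{n}_j\ominus\g{v}$ is an ideal of $\g{a}\oplus\g{n}$. So $\g{h}_{j,\g{v}}$ contains the subalgebra
\[
\g{a}\oplus(\g{n}\ominus\g{v})=\bigl(\R H_{\alpha_j}\oplus(\g{g}_{\alpha_j}\ominus\g{v})\bigr)\oplus\g{a}_{j+1}\oplus\g{n}_{j+1}.
\]
The orbit through $o$ of the group defined by the first summand is a totally geodesic $\R H^k\subset B_{j+1}$. Hence $H_{j,\g{v}}\cdot o$ contains the closed submanifold $\pi_{j+1}^{-1}(\R H^k)$. Both are connected of codimension $\dim\g{v}$, so they coincide, and the two actions have the same singular orbit.
\end{proof}

By Lemma~\ref{lemma:cone}, after conjugation by $K_j$ we may assume that $\g{v}$ meets $\g{g}_{\alpha_j}$ nontrivially. Thus every cohomogeneity one action on $M$ is orbit equivalent to one in Theorem~\ref{th:known}(a) or~(b), to that of some $H^\Lambda_{j,k}$, or to that of $H_{j,\g{v}}$ with
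\begin{equation}\label{eq:star}\tag{$*$}
\g{v}\text{ satisfying (i) and (ii)},\qquad \g{v}\cap\g{g}_{\alpha_j}\neq0,\qquad \g{v}\not\subset\g{g}_{\alpha_j}.
\end{equation}
The actions of the first three kinds, and their properties, were described in \S\ref{subsec:classes}. It remains to find the subspaces satisfying~\eqref{eq:star}.

\section{The classifications on $G_2^\C/G_2$ and $SL_3(\C)/SU_3$}\label{sec:complex}

For these two spaces $\g{g}$ is a complex Lie algebra and the root spaces are complex lines. Thus $\g{s}_j\cong\g{sl}_2(\C)$, $B_j\cong\R H^3$ and $\g{l}_j=\g{s}_j\oplus\C H^j$. Let $\alpha_j,\dots,\alpha_j+d\alpha_{j+1}$ be the $\alpha_{j+1}$-string through $\alpha_j$. Then $\g{n}_j^1$ is the irreducible $\g{sl}_2(\C)$-module of binary forms of degree $d$, on which $\C H^j$ acts by scalars. Its lowest weight space is $\g{g}_{\alpha_j}=\C x^d$, for some linear form $x$.

The space $G_2^\C/G_2$ has dimension $14$. We take $\alpha_1$ to be the short simple root, so that $d=1$ for $j=1$ and $d=3$ for $j=2$.

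\begin{theorem}\label{th:G2}
Up to orbit equivalence, the cohomogeneity one actions on $G_2^\C/G_2$ are those of the following groups, where $j\in\{1,2\}$.
\begin{enumerate}[{\rm (1)}]
\item $H_\ell$, for a line $\ell\subset\g{a}$. It induces a Riemannian foliation with congruent leaves.
\item $H_j$. It induces a Riemannian foliation with exactly one minimal leaf.
\item $SL_3(\C)$, with totally geodesic singular orbit $SL_3(\C)/SU_3$.
\item $H^\Lambda_{j,0}$, with Lie algebra $(\g{s}_j\cap\g{k})\oplus\g{a}_j\oplus\g{n}_j$. It extends the action on $B_j\cong\R H^3$ with a fixed point, and has a minimal singular orbit of dimension $11$.
\item $H^\Lambda_{j,1}$, with Lie algebra $\R iH_{\alpha_{j+1}}\oplus\g{a}\oplus\g{n}_j$. It extends the action on $B_j\cong\R H^3$ whose singular orbit is a geodesic, and has a minimal singular orbit of dimension $12$.
\item $H_{1,\g{v}}$ for $\g{v}=\g{n}_1^1=\g{g}_{\alpha_1}\oplus\g{g}_{\alpha_1+\alpha_2}$, with Lie algebra
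\[
\g{l}_1\oplus\g{g}_{2\alpha_1+\alpha_2}\oplus\g{g}_{3\alpha_1+\alpha_2}\oplus\g{g}_{3\alpha_1+2\alpha_2}.
\]
It has a minimal singular orbit of dimension $10$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1)--(5) are the actions from \S\ref{subsec:classes}. Let $\g{v}\subset\g{n}_j^1$ satisfy~\eqref{eq:star}.

\smallskip
\emph{The case $j=1$.} Here $L_1$ and $K_1$ act on $\g{n}_1^1\cong\C^2$ as $GL_2(\C)$ and $U_2$. The subspace $\g{v}\cap i\g{v}$ is invariant under $N_{K_1}(\g{v})$, so by~(ii) it is $0$ or $\g{v}$. If it is $0$, then $\g{v}$ is the real span of a complex basis $x,y$ of $\C^2$. The planes $\R x\oplus\R(ix+ty)$, $t\neq0$, then lie in the $GL_2(\C)$-orbit of $\g{v}$, but their limit $\C x$ as $t\to0$ does not. This contradicts~(i). So $\g{v}$ is complex, and~\eqref{eq:star} forces $\g{v}=\g{n}_1^1$.

Conversely, for $\g{v}=\g{n}_1^1$ the group $H_{1,\g{v}}$ contains $L_1$. Its slice representation at $o$ is that of $K_1$ on $\g{n}_1^1\cong\C^2$. So it acts with cohomogeneity one and has a singular orbit of codimension $4$. This is~(6).

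\smallskip
\emph{The case $j=2$.} Here $\g{n}_2^1$ is the space of binary cubics. The group $L_2$ preserves the set of cubes of linear forms, which contains $\g{g}_{\alpha_2}$. By Lemma~\ref{lemma:cone}, $\g{v}$ consists of cubes. By~\eqref{eq:star}, it contains $x^3$ and $y^3$ for two linearly independent forms $x,y$. But $x^3+y^3$ has three nonproportional linear factors, so it is not a cube. Hence this case does not occur.
\end{proof}

The space $SL_3(\C)/SU_3$ has dimension $8$, and $d=1$ for both values of $j$.

\begin{theorem}\label{th:SL3}
Up to orbit equivalence, the cohomogeneity one actions on $SL_3(\C)/SU_3$ are those of the following groups.
\begin{enumerate}[{\rm (1)}]
\item $H_\ell$, for a line $\ell\subset\g{a}$. It induces a Riemannian foliation with congruent leaves.
\item $H_1$. It induces a Riemannian foliation with exactly one minimal leaf.
\item $SL_2(\C)\times\R$, with totally geodesic singular orbit $\R H^3\times\R$.
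\item $SL_3(\R)$, with totally geodesic singular orbit $SL_3(\R)/SO_3$.
\item $H^\Lambda_{1,0}$, with Lie algebra $(\g{s}_1\cap\g{k})\oplus\g{a}_1\oplus\g{n}_1$. It extends the action on $B_1\cong\R H^3$ with a fixed point, and has a minimal singular orbit of dimension $5$.
\item $H^\Lambda_{1,1}$, with Lie algebra $\R iH_{\alpha_2}\oplus\g{a}\oplus\g{n}_1$. It extends the action on $B_1\cong\R H^3$ whose singular orbit is a geodesic, and has a minimal singular orbit of dimension $6$.
\end{enumerate}
\end{theorem}

\begin{proof}
The symmetry of the Dynkin diagram is induced by an isometry of $M$ that interchanges $j=1$ and $j=2$. So (1)--(6) are the actions from \S\ref{subsec:classes}, and it suffices to study~\eqref{eq:star} for $j=1$. The first case of the previous proof gives $\g{v}=\g{n}_1^1=\g{n}_1$. Then $H_{1,\g{v}}=L_1$, which contains $S_1A_1\cong SL_2(\C)\times\R$. By Lemma~\ref{lemma:same} we obtain~(3).
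\end{proof}

\section{The classification on the noncompact real two-plane Grassmannians}\label{sec:Gr}

Let $M=SO^0_{2,n+2}/SO_2SO_{n+2}$ with $n\geq1$. Write $\R^{2,n+2}=E\oplus\R^n\oplus E'$, where $E$ and $E'$ are isotropic planes with dual bases $e_1,e_2$ and $e_1',e_2'$, and $\R^n=(E\oplus E')^\perp$. Identify $\g{g}$ with $\bigwedge^2\R^{2,n+2}$, and let $\g{a}$ be spanned by $e_1\wedge e_1'$ and $e_2\wedge e_2'$. If $\varepsilon_1,\varepsilon_2$ are the weights of $e_1,e_2$, we take $\alpha_1=\varepsilon_1-\varepsilon_2$ and $\alpha_2=\varepsilon_2$. Then
\begin{align*}
\g{l}_1&=\R\oplus\g{so}(V), & \g{n}_1^1&=e_1\wedge V\cong V, & \g{g}_{\alpha_1}&=\R\, e_1\wedge e_2',\\
\g{l}_2&=\g{gl}(E)\oplus\g{so}_n, & \g{n}_2^1&=E\wedge\R^n\cong E\otimes\R^n, & \g{g}_{\alpha_2}&=e_2\otimes\R^n,
\end{align*}
where $V=\R e_2\oplus\R^n\oplus\R e_2'$ is a Lorentzian vector space. Moreover, $\g{n}_2=\g{n}_2^1\oplus\R\,e_1\wedge e_2$. The boundary components are $B_1\cong\R H^{n+1}$ and $B_2\cong\R H^2$.

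\begin{theorem}\label{th:Gr}
Up to orbit equivalence, the cohomogeneity one actions on the space $SO^0_{2,n+2}/SO_2SO_{n+2}$, $n\geq1$, are those of the following groups.
\begin{enumerate}[{\rm (1)}]
\item $H_\ell$, for a line $\ell\subset\g{a}$. It induces a Riemannian foliation with congruent leaves.
\item $H_j$, for $j\in\{1,2\}$. It induces a Riemannian foliation with exactly one minimal leaf.
\item $SO^0_{1,n+2}$, with totally geodesic singular orbit $\R H^{n+2}$.
\item $SO^0_{2,n+1}$, with totally geodesic singular orbit $SO^0_{2,n+1}/SO_2SO_{n+1}$.
\item $SU_{1,k+1}$, if $n=2k$, with totally geodesic singular orbit $\C H^{k+1}$.
\item $H^\Lambda_{1,k}$, for $0\leq k\leq n-1$, with Lie algebra $\g{so}_{1,k}\oplus\g{so}_{n-k+1}\oplus\g{a}_1\oplus\g{n}_1$. It extends the action on $B_1\cong\R H^{n+1}$ whose singular orbit is a totally geodesic $\R H^k$, and has a minimal singular orbit of codimension $n-k+1$.
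\item $H^\Lambda_{2,0}$, with Lie algebra $(\g{s}_2\cap\g{k})\oplus\g{a}_2\oplus\g{n}_2$. It extends the action on $B_2\cong\R H^2$ with a fixed point, and has a minimal singular orbit of codimension $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1)--(7) are the actions from \S\ref{subsec:classes}. Let $\g{v}\subset\g{n}_j^1$ satisfy~\eqref{eq:star}.

\smallskip
\emph{The case $j=1$.} The group $L_1$ preserves the null cone of $V$, which contains $\g{g}_{\alpha_1}$. By Lemma~\ref{lemma:cone}, $\g{v}$ consists of null vectors. A Lorentzian space has no totally isotropic plane, so this case does not occur.

\smallskip
\emph{The case $j=2$.} The group $L_2$ preserves the set of decomposable tensors in $E\otimes\R^n$, which contains $\g{g}_{\alpha_2}$. By Lemma~\ref{lemma:cone}, $\g{v}$ consists of decomposable tensors. By~\eqref{eq:star}, it contains some $e_2\otimes f\neq0$. A sum of two nonzero decomposable tensors is decomposable only if their first factors or their second factors are proportional. Hence $\g{v}$ lies in the union of $e_2\otimes\R^n$ and $E\otimes f$. Being a subspace, it lies in one of them, and~\eqref{eq:star} leaves only $\g{v}=E\otimes f$.

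Now $\g{n}_2\ominus\g{v}=(E\wedge f^\perp)\oplus\R\,e_1\wedge e_2$, with $f^\perp$ taken in $\R^n$, and its normalizer in $\g{l}_2$ is $\g{gl}(E)\oplus\g{so}(f^\perp)$. Both annihilate the vector $f\in\R^{2,n+2}$. So $H_{2,\g{v}}\subset SO^0_{2,n+1}$, and by Lemma~\ref{lemma:same} we obtain~(4).
\end{proof}

\begin{remark}
In each of the three theorems, the listed actions with a singular orbit are pairwise inequivalent. The totally geodesic singular orbits in a given list are not isometric to one another. The singular orbit $W$ of $H^\Lambda_{j,k}$ is not totally geodesic. Otherwise it would be invariant under the geodesic symmetry at $o$, and hence under both $N_j$ and $\Theta(N_j)$, which generate $G$. The codimension of $W$ is $m_j-k$, and the planes normal to $W$ have the curvature of $B_j$. This curvature determines $j$ when the simple roots have different lengths. Finally, Theorem~\ref{th:G2}(6) is the only action in its list with a singular orbit of codimension $4$. The equivalences among the foliations are determined in~\cite{BT:jdg}.
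\end{remark}

\end{document}
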